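\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ass}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\rt}{\mathbb{R}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\ga}{\Gamma_2^{\bm{\beta}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} #2\par\smallskip}

\title[Critical mass Patlak-Keller-Segel system]{An elementary proof of global
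existence and infinite time aggregation for the multi-species
Patlak-Keller-Segel system at critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karmakar and Wolansky proved that the planar multi-species Patlak-Keller-Segel
system with critical mass has a global free energy solution for all initial data of
finite entropy and second moment, and that all species aggregate at one point as
$t\to\infty$. We give a short, self-contained proof of both statements. Its main
ingredient is a bound of the entropy by the free energy for densities that are not
close to a Dirac measure, which we obtain from the inequality $\ln s\le s$ and the
layer cake formula. We use neither optimal transport, nor the logarithmic
Hardy-Littlewood-Sobolev inequality, nor the theory of Liouville systems. The proof
also removes the hypothesis that the interaction matrix has a positive diagonal.
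\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article concerns $n$ populations of cells which diffuse in the plane and
attract one another through the chemicals they emit. Their densities
$\br=(\rho_1,\dots,\rho_n)$ obey the parabolic-elliptic Patlak-Keller-Segel (PKS)
system
\begin{equation}\label{kss}
\begin{cases}
\partial_t\rho_i=\Delta\rho_i-\nabla\cdot(\rho_i\nabla v_i)
 &\text{in }\rt\times(0,\infty),\\[2pt]
v_i=\sum_{j=1}^n a_{ij}u_j,\qquad u_j=-\frac1{2\pi}\ln|\cdot|*\rho_j,\\[2pt]
\rho_i(\cdot,0)=\rho_i^0, & i\in I:=\{1,\dots,n\}.
\end{cases}
\end{equation}
Here $u_j$ is the chemical emitted by species $j$, and $a_{ij}=a_{ji}\ge0$ is the
strength with which species $i$ responds to it.

The case $n=1$ goes back to Patlak \cite{Pa} and to Keller and Segel \cite{KS}.
Its behaviour is decided by the mass $\beta$. Global existence for
$a_{11}\beta<8\pi$ was proved by Blanchet, Dolbeault and Perthame \cite{BDP}. For
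$a_{11}\beta=8\pi$, Blanchet, Carrillo and Masmoudi \cite{BCM} showed that solutions
with finite second moment are global and converge to a Dirac measure; the precise
asymptotics have recently been found by Buseghin and Collot \cite{BC}. There are
now several other routes to global existence for a single equation. Among them are
the monotonicity formula of Wei \cite{Wei}, the two-particle moment computation of
Fournier and Tardy \cite{FT}, and the comparison principle for the rearranged
density used by Wang, Wei and Zhang \cite{WWZ}.

The multi-species model is due to Wolansky \cite{Wo}. Sub-critical masses were
treated by He and Tadmor \cite{HT} and by Karmakar and Wolansky \cite{KW19}, in both
cases by means of the logarithmic Hardy-Littlewood-Sobolev (HLS) inequality for
systems \cite{CSW,SW}. The critical case was settled by Karmakar and Wolansky in
\cite{KW}, and theirs is the only proof for general $n$ that we know of. Our purpose
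is to give a simpler one.

\subsection{Mathematical setting}
Fix $\bb\in(0,\infty)^n$. Let $\ga$ be the set of non-negative
$\br\in(L^1(\rt))^n$ with $\int\rho_i=\beta_i$ for which
\[
\cH_+(\br):=\sum_i\int\rho_i\ln_+\rho_i\,dx
\qquad\text{and}\qquad
M_2(\br):=\sum_i\int|x|^2\rho_i\,dx
\]
are finite, where $\ln_+=\max\{\ln,0\}$. The entropy is
$\cH(\br):=\sum_i\int\rho_i\ln\rho_i$. The free energy, its dissipation and the
Fisher information are
\begin{gather*}
\cF(\br):=\cH(\br)+\sum_{i,j}\frac{a_{ij}}{4\pi}
 \iint\ln|x-y|\,\rho_i(x)\rho_j(y)\,dxdy,\\
\cD(\br):=\sum_i\int\Big|\frac{\nabla\rho_i}{\rho_i}-\nabla v_i\Big|^2\rho_i\,dx,
\qquad
\cI(\br):=\sum_i\int\frac{|\nabla\rho_i|^2}{\rho_i}\,dx .
\end{gather*}
We work with the notion of solution of \cite{KW}.

\begin{Def}\label{weak}
A \emph{global weak solution} of \eqref{kss} with datum $\br^0\in\ga$ is a curve
$\br:[0,\infty)\to\ga$, continuous in the sense of distributions, such that
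\[
\sup_{t\in[0,T]}\big(\cH_+(\br(t))+M_2(\br(t))\big)+\int_0^T\cD(\br(t))\,dt<\infty
\qquad\text{for all }T>0,
\]
and such that, for all $i\in I$ and $\xi\in C_c^2([0,\infty)\times\rt)$,
\begin{equation}\label{weakform}
\int\xi(0)\rho_i^0\,dx+\int_0^\infty\!\!\int\Big(\rho_i\,\partial_t\xi
-(\nabla\rho_i-\rho_i\nabla v_i)\cdot\nabla\xi\Big)dxdt=0 .
\end{equation}
\end{Def}

For $J\subset I$ and $\bm b\in\mathbb{R}^n$ put
\[
\Lambda_J(\bm b):=8\pi\sum_{i\in J}b_i-\sum_{i,j\in J}a_{ij}b_ib_j .
\]
The following hypothesis is in force throughout the article.

\begin{Ass}\label{ass}
The matrix $A=(a_{ij})$ is symmetric with non-negative entries, and $\bb$ is
\emph{critical}:
\[
\Lambda_I(\bb)=0,\qquad \Lambda_J(\bb)>0\quad\text{whenever }
\emptyset\ne J\subsetneq I .
\]
\end{Ass}

\subsection{The difficulty and our approach}
At critical mass the free energy is invariant under dilations, so it does not control
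the entropy. In \cite{KW} this is overcome within the minimizing movement scheme in
Wasserstein space. A concentration alternative, based on the logarithmic HLS
inequality for systems, shows that the scheme is well defined, and the propagation
of a de la Vall\'ee Poussin moment along the scheme excludes concentration in finite
time. The regularity of the minimizers is taken from \cite{KW19}, and the free energy
inequality requires De Giorgi's interpolation. Aggregation is obtained by passing to
a limit which solves a Liouville system and applying the asymptotics of \cite{CSW}.

We base the whole proof on one number, which we call the \emph{spread} of $\br$:
\begin{equation}\label{spread}
\sigma(\br):=\inf_{z\in\rt}\sum_i\int\big(1-e^{-|x-z|^2}\big)\rho_i(x)\,dx .
\end{equation}
It is small exactly when nearly all the mass of all the species lies near one point.
We prove three facts.
\begin{itemize}
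\item The spread of a solution decays at most like $e^{-8t}$ (Lemma \ref{gronwall}).
\item The inequality $c\,\sigma\cH_+\le\cF+M_2+C/\sigma$ holds on $\ga$
(Theorem \ref{entropy}).
\item $\cD$ is bounded away from zero where $\cH_++M_2$ is bounded
(Lemma \ref{gap}).
\end{itemize}
The first two bound the entropy on finite time intervals, and existence follows by
smoothing the kernel. If the spread did not tend to zero, the third would drive $\cF$
to $-\infty$, which the second forbids. This gives aggregation.

Several of the ideas come from earlier work. The first fact is a version, for systems
and at a fixed scale, of Wei's Gaussian monotonicity formula \cite{Wei}; it rests on
the symmetrized weak formulation used by Senba and Suzuki \cite{SS}. The second is a
quantitative form of the alternative in \cite[Lemma 3.1]{BCM} and
\cite[Section 5]{KW}; see also \cite{BCC} for $n=1$. The principle that spreading the
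mass improves such an inequality is due to Aubin \cite{Au} and Chen and Li \cite{CL},
and the role of the polynomials $\Lambda_J$ was discovered in \cite{CSW,SW}. The
third fact exploits the same obstruction as \cite[Section 8]{KW}: a steady state has
a component which decays no faster than $|x|^{-4}$. The approximation argument
follows the pattern of \cite{BDP}, with the truncation of \cite{JL} and the kernel of
\cite{FT}.

What we believe to be new is the direct proof of the second fact by level sets in
Section \ref{sec:entropy}, and the proof of the third without passing to the limit in
the equation. Apart from textbook results, every step is proved below.

\subsection{Main results}

\begin{Th}\label{main}
Under Assumption \ref{ass}, for each $\br^0\in\ga$ the system \eqref{kss} has a global
weak solution $\br$ such that, for every $T>0$,
\begin{itemize}
\item[(a)] $\rho_i\in L^2((0,T)\times\rt)\cap L^1(0,T;W^{1,1}(\rt))$ for all $i$, and
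$\displaystyle\int_0^T\cI(\br(t))\,dt<\infty$;
\item[(b)] $\displaystyle\cF(\br(T))+\int_0^T\cD(\br(t))\,dt\le\cF(\br^0)$.
\end{itemize}
\end{Th}

By a \emph{free energy solution} we mean any global weak solution with the
properties (a) and (b). Let $m:=\sum_i\beta_i$ be the total mass and
$x_0:=\frac1m\sum_i\int x\rho_i^0\,dx$ the initial center of mass.

\begin{Th}\label{main2}
Under Assumption \ref{ass}, every free energy solution with datum $\br^0\in\ga$
satisfies
\[
\lim_{t\to\infty}\sum_i\int|x-x_0|\,\rho_i(x,t)\,dx=0 .
\]
In particular $\br(t)\to\bb\,\delta_{x_0}$ in duality with bounded continuous
functions.
\end{Th}

\begin{Rem}
These are the two main theorems of \cite{KW}, where $x_0$ is normalized to be $0$ and
it is assumed in addition that $a_{ii}>0$ for all $i$. We do not need this
assumption. For instance, our statements cover two species with pure
cross-attraction, $a_{11}=a_{22}=0$ and $a_{12}=1$, on the curve
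$\beta_1^{-1}+\beta_2^{-1}=(4\pi)^{-1}$. This curve is the boundary of the region of
global existence found for that model in \cite{HT}.
\end{Rem}

Section \ref{sec:prelim} collects notation and standard tools. Section \ref{sec:reg}
introduces the regularized system and bounds the spread from below, and Section
\ref{sec:entropy} proves the entropy bound. The two are combined in Section
\ref{sec:apriori}. Theorems \ref{main} and \ref{main2} are proved in Sections
\ref{sec:existence} and \ref{sec:concentration}. A routine continuity lemma is left to
the appendix.

\section{Notation and preliminaries}\label{sec:prelim}

Bold letters denote $n$-vectors, and $|\bm b|_1=\sum_i|b_i|$. The disc with center $z$
and radius $r$ is $B_r(z)$, and $\|\cdot\|_p$ is the norm of $L^p(\rt)$. Positive
constants $c,C$ without subscripts depend only on $A$ and $\bb$.

\subsection{Elementary inequalities}
For $p,r,g>0$, writing $\ln r^{-p}=\ln g+\ln(r^{-p}/g)$ and using $\ln s\le s$ gives
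\begin{equation}\label{young}
p\ln\frac1r\le\ln_+g+\frac1{g\,r^p}.
\end{equation}
The choice $p=1$, $g=f(y)$ shows that for $f\ge0$, $x\in\rt$ and $0<h\le1$,
\begin{equation}\label{logpot}
\int_{B_h(x)}\ln\frac1{|x-y|}\,f(y)\,dy\le\int_{B_h(x)}f\ln_+f\,dy+2\pi h .
\end{equation}
In the same way $g\ln_+(1/g)\le|x|^2g+e^{-|x|^2}$, so that
\begin{equation}\label{Hplus}
\cH_+(\br)-M_2(\br)-n\pi\le\cH(\br)\le\cH_+(\br).
\end{equation}
By \eqref{logpot} and \eqref{Hplus}, all the integrals in $\cF$ converge absolutely
on $\ga$.

The weight in \eqref{spread} satisfies
\begin{equation}\label{weight}
\tfrac12\min\{|x|^2,1\}\le1-e^{-|x|^2}\le\min\{|x|^2,1\}.
\end{equation}
Hence $\sigma$ is Lipschitz for the $L^1$ norm and $\sigma\le m$ on $\ga$. Moreover
$\sigma(\br)>0$ for each $\br\in\ga$, since for small $r$ no disc of radius $r$
carries more than half of the mass of the integrable function $\sum_i\rho_i$.

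\subsection{Standard tools}
We use the Sobolev inequality and the classical HLS inequality (see \cite{LL}), with
no regard for the constants:
\begin{equation}\label{sobolev}
\|g\|_2\le C\|\nabla g\|_1\quad(g\in W^{1,1}(\rt)),\qquad
\big\||\cdot|^{-1}*g\big\|_4\le C\|g\|_{4/3}\quad(g\in L^{4/3}(\rt)).
\end{equation}
Recall that $\cI(\br)=4\sum_i\|\nabla\sqrt{\rho_i}\|_2^2$ is finite exactly when all
$\sqrt{\rho_i}$ belong to $H^1(\rt)$, and that
$\|\nabla\rho_i\|_1^2\le\beta_i\,\cI(\br)$.

By the Dunford-Pettis theorem, the sets $\{\br\in\ga:\cH_++M_2\le L\}$ are weakly
compact in $(L^1(\rt))^n$. On them the convex functionals $\cH_+$, $M_2$ and $\cH$ are
weakly lower semicontinuous. (For $\cH$, note that the first moment is weakly
continuous on these sets and that $g\ln g+|x|g\ge-e^{-|x|}$.) For $\e\ge0$ let
\[
\cE_\e(\br):=\sum_{i,j}\frac{a_{ij}}{8\pi}\iint\ln\big(|x-y|^2+\e^2\big)
\rho_i(x)\rho_j(y)\,dxdy,\qquad \cF_\e:=\cH+\cE_\e .
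\]
Thus $\cF_\e\ge\cF_0=\cF$. The next lemma is proved in the appendix.

\begin{Lem}\label{continuity}
Let $\e_k\to0$, and let $\br^k\in\ga$ converge weakly in $L^1$ to $\br$, with
$\cH_+(\br^k)+M_2(\br^k)$ bounded. Then $\cE_{\e_k}(\br^k)\to\cE_0(\br)$.
\end{Lem}

\section{The regularized system and moment estimates}\label{sec:reg}

\subsection{The regularized system}
Let $G_\e(x):=-\frac1{4\pi}\ln(|x|^2+\e^2)$ and consider
\begin{equation}\label{reg}
\partial_t\rho_i=\Delta\rho_i-\nabla\cdot(\rho_i\nabla v_i),\qquad
v_i=\sum_ja_{ij}\,G_\e*\rho_j .
\end{equation}
For $\e=0$ this is \eqref{kss}. For $\e>0$ the field
$\nabla G_\e=-\frac{x}{2\pi(|x|^2+\e^2)}$ is bounded together with all its
derivatives, and $-\Delta G_\e=\frac{\e^2}{\pi(|x|^2+\e^2)^2}$ is a probability
density. With $v_i$ as in \eqref{reg}, put
\[
V_i:=2\nabla\sqrt{\rho_i}-\sqrt{\rho_i}\,\nabla v_i,\qquad
\cD_\e(\br):=\sum_i\|V_i\|_2^2 .
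\]
Then $\cD_0=\cD$, and \eqref{reg} reads $\partial_t\rho_i=\nabla\cdot(\sqrt{\rho_i}\,V_i)$.

\begin{Lem}\label{regsol}
Let $\e>0$. For each smooth, compactly supported datum in $\ga$, the system
\eqref{reg} has a solution $\br:[0,\infty)\to\ga$ which is $C^1$ in time with values
in the Schwartz class and satisfies
\begin{equation}\label{identity}
\cF_\e(\br(t))+\int_0^t\cD_\e(\br(s))\,ds=\cF_\e(\br(0)),\qquad t\ge0 .
\end{equation}
Moreover, $\cI(\br(t))<\infty$ for almost every $t$.
\end{Lem}

\begin{proof}
We have $\|\nabla e^{t\Delta}g\|_1\le Ct^{-1/2}\|g\|_1$ and
$\|\nabla v_i\|_\infty\le C_\e\sum_j\|\rho_j\|_1$. Duhamel's formula therefore defines
a contraction on a ball of $C([0,\tau];L^1)^n$, where $\tau$ depends only on $\e$, $A$
and the $L^1$ norm of the datum. Each component of the fixed point solves a linear
Fokker-Planck equation whose drift is bounded together with all its space derivatives.
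So it is positive for $t>0$, keeps its mass, and is $C^1$ in time with values in the
Schwartz class. As the $L^1$ norm is constant, the construction can be repeated with
the same $\tau$.

For $\nu>0$ let $\eta_\nu(r)=(r+\nu)\ln(r+\nu)-\nu\ln\nu$, which decreases to $r\ln r$
as $\nu\downarrow0$. Integration by parts and the symmetry of $A$ give
\begin{align*}
\frac d{dt}\int\eta_\nu(\rho_i)&=-\int\frac{|\nabla\rho_i|^2}{\rho_i+\nu}
+\int\frac{\rho_i}{\rho_i+\nu}\nabla\rho_i\cdot\nabla v_i,\\
\frac d{dt}\cE_\e(\br)&=\sum_i\int(\nabla\rho_i-\rho_i\nabla v_i)\cdot\nabla v_i .
\end{align*}
Integrate in time and let $\nu\downarrow0$, by monotone and dominated convergence. The
first line shows that $\cI(\br)$ is locally integrable in time, and the sum of the two
gives \eqref{identity}.
\end{proof}

\subsection{Moment estimates}

\begin{Lem}\label{gronwall}
Let $\br$ be a solution given by Lemma \ref{regsol} if $\e>0$, or any free energy
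solution if $\e=0$. Then $M_2(\br(t))\le M_2(\br(0))+4mt$, and
\begin{equation}\label{decay}
\sigma(\br(t))\ge e^{-8(t-s)}\sigma(\br(s))\qquad\text{for }0\le s\le t .
\end{equation}
If $\e=0$, the second moment and the center of mass are constant.
\end{Lem}

\begin{proof}
Test the $i$-th equation with $\psi\in C_c^\infty(\rt)$, sum over $i$, and symmetrize
in $(i,x)\leftrightarrow(j,y)$. This shows that $N(t):=\sum_i\int\psi\rho_i(t)$ is
locally absolutely continuous, with
\begin{equation}\label{virial}
N'=\sum_i\int\Delta\psi\,\rho_i\,dx
-\sum_{i,j}\frac{a_{ij}}{4\pi}\iint Q_\psi(x,y)\,\rho_i(x)\rho_j(y)\,dxdy,
\end{equation}
where
\[
Q_\psi(x,y):=\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^2+\e^2}.
\]
For $\e=0$, the use of Fubini's theorem is justified by \eqref{sobolev}, because
$\rho_i(t)\in L^1\cap L^2$ for almost every $t$. Now $|Q_\psi|\le\|D^2\psi\|_\infty$,
and $M_2(\br(t))$ is locally bounded. Hence \eqref{virial} extends to every smooth
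$\psi$ with bounded Hessian: apply its integrated form to $\psi\chi(\cdot/R)$, where
$\chi$ is a cut-off function, and let $R\to\infty$ by dominated convergence.

For linear $\psi$ we get $N'=0$. For $\psi=|x|^2$ we have $Q_\psi\ge0$, so
$N'\le4m$. If moreover $\e=0$, then $Q_\psi=2$ and $N'=\Lambda_I(\bb)/2\pi=0$.

Finally let $\psi(x)=1-e^{-|x-z|^2}$. Then
\[
D^2\psi=e^{-|x-z|^2}\big(2\,\mathrm{Id}-4(x-z)\otimes(x-z)\big)\le2\,\mathrm{Id},
\]
so $Q_\psi\le2$. Since $re^{-r}\le1-e^{-r}$, we also have $\Delta\psi\ge4-8\psi$.
Therefore
\[
N'\ge\frac{\Lambda_I(\bb)}{2\pi}-8N=-8N .
\]
Integrating and taking the infimum over $z$ gives \eqref{decay}.
\end{proof}

\section{The critical case: an entropy bound}\label{sec:entropy}

No evolution is involved in this section. We first observe that criticality, which is
a condition on $\Lambda_I$ at the vertices of the box $\prod_i[0,\beta_i]$, gives a
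lower bound on the whole box.

\begin{Lem}\label{box}
There is $\kappa\in(0,1/m]$ such that
\[
\Lambda_I(\bm b)\ge8\pi\kappa\,|\bm b|_1\,|\bb-\bm b|_1
\qquad\text{whenever }0\le b_i\le\beta_i\text{ for all }i .
\]
\end{Lem}

\begin{proof}
For $n=1$ this is an identity with $\kappa=1/m$. Let $n\ge2$ and
$\theta_i=b_i/\beta_i$. Form a random set $J\subset I$ by including each $i$
independently with probability $\theta_i$. Since
$\mathbb{P}(i,j\in J)\ge\theta_i\theta_j$ and $a_{ij}\ge0$,
\[
\Lambda_I(\bm b)\ge\mathbb{E}\,\Lambda_J(\bb)\ge\lambda q,
\qquad\text{where }\ \lambda:=\min_{\emptyset\ne J'\subsetneq I}\Lambda_{J'}(\bb)>0,
\quad q:=\mathbb{P}(J\ne\emptyset,I).
\]
For $i\ne j$ we have $q\ge\theta_i(1-\theta_j)+(1-\theta_i)\theta_j$. The right side
is a convex combination of $\theta_i$ and $1-\theta_i$, so it is also at least
$\theta_i(1-\theta_i)$. Thus $q\ge\theta_i(1-\theta_j)$ for all $i,j$, equal or not.
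Multiplying by $\beta_i\beta_j$ and summing gives
$m^2q\ge|\bm b|_1|\bb-\bm b|_1$.
\end{proof}

We apply this with $b_i$ equal to the mass of a superlevel set of the $i$-th density.
Denote the singular part of the interaction energy by
\[
\cW(\bm f):=\sum_{i,j}\frac{a_{ij}}{4\pi}\iint\ln_+\frac1{|x-y|}\,f_i(x)f_j(y)\,dxdy .
\]

\begin{Lem}\label{deficit}
Let $0<\delta\le m$. If $f_i\ge0$, $\|f_i\|_1\le\beta_i$ and
$\sum_i\|f_i\|_1\le m-\delta$, then
\[
\cW(\bm f)\le\Big(1-\frac{\kappa\delta}2\Big)\cH_+(\bm f)
+\frac C\delta\sum_i\|f_i\|_1 .
\]
\end{Lem}

\begin{proof}
For $s>0$ let $b_i(s):=\int_{\{f_i>e^s\}}f_i$. By the layer cake formula,
\begin{gather*}
\int_0^\infty|\bm b(s)|_1\,ds=\cH_+(\bm f),\\
\int_0^\infty b_i(s)b_j(s)\,ds
=\iint\ln_+\big(\min\{f_i(x),f_j(y)\}\big)f_i(x)f_j(y)\,dxdy .
\end{gather*}
Use \eqref{young} with $p=2-\kappa\delta\in[1,2)$, $r=|x-y|$ and
$g=\min\{f_i(x),f_j(y)\}$, wherever $g>0$. Multiply by $f_i(x)f_j(y)$ and integrate
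over $\{|x-y|<1\}$. As $f_i(x)f_j(y)/g\le f_i(x)+f_j(y)$, we obtain
\[
p\iint\ln_+\frac1{|x-y|}\,f_i(x)f_j(y)\,dxdy
\le\int_0^\infty b_ib_j\,ds+\frac{2\pi}{2-p}\big(\|f_i\|_1+\|f_j\|_1\big).
\]
Since $|\bb-\bm b(s)|_1\ge\delta$, Lemma \ref{box} gives
$\sum_{i,j}a_{ij}b_ib_j\le8\pi(1-\kappa\delta)|\bm b|_1$ for every $s$. Hence
\[
\cW(\bm f)\le\frac{2-2\kappa\delta}{2-\kappa\delta}\,\cH_+(\bm f)
+\frac C\delta\sum_i\|f_i\|_1,
\]
and the first fraction is at most $1-\kappa\delta/2$.
\end{proof}

A density of positive spread has a mass deficit in every small disc. Averaging over
the discs yields the main result of this section.

\begin{Th}\label{entropy}
For all $\br\in\ga$,
\begin{equation}\label{key}
\frac\kappa4\,\sigma(\br)\,\cH_+(\br)\le\cF(\br)+M_2(\br)+\frac C{\sigma(\br)} .
\end{equation}
\end{Th}

\begin{proof}
Write $\sigma=\sigma(\br)$ and $\ell=\sqrt{\sigma/(2m)}$. By \eqref{weight}, for every
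$z\in\rt$,
\[
\sigma\le m\ell^2+\sum_i\int_{\rt\setminus B_\ell(z)}\rho_i\,dx .
\]
So the mass outside $B_\ell(z)$ is at least $\sigma/2$, and Lemma \ref{deficit} applies
to $\bm f=\br\,\mathbf{1}_{B_\ell(z)}$ with $\delta=\sigma/2$. Integrate the resulting
inequality over $z\in\rt$ and divide by $\pi\ell^2$:
\[
\sum_{i,j}\frac{a_{ij}}{4\pi}\iint\frac{|B_\ell(x)\cap B_\ell(y)|}{\pi\ell^2}
\ln_+\frac1{|x-y|}\,\rho_i(x)\rho_j(y)\,dxdy
\le\Big(1-\frac{\kappa\sigma}4\Big)\cH_+(\br)+\frac C\sigma .
\]
The area of $B_\ell(x)\setminus B_\ell(y)$ is at most $2\ell|x-y|$, so the ratio of
areas on the left is at least $1-|x-y|/\ell$. Since $r\ln_+(1/r)\le1$, the left side
is at least $\cW(\br)-C/\ell$. Also $1/\ell\le2m/\sigma$. Thus
\[
\cW(\br)\le\Big(1-\frac{\kappa\sigma}4\Big)\cH_+(\br)+\frac C\sigma .
\]
Finally $\cF\ge\cH-\cW\ge\cH_+-M_2-n\pi-\cW$ by \eqref{Hplus}, and \eqref{key} follows
because $\sigma\le m$.
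\end{proof}

\section{A priori estimates}\label{sec:apriori}

Fix $\br^0\in\ga$. Restrict $\rho_i^0$ to $\{|x|<k,\ \rho_i^0<k\}$ with $k$ large,
mollify, and multiply by a constant to restore the mass. This produces smooth,
compactly supported $\br^{0,\e}\in\ga$ such that, as $\e\to0$,
\[
\br^{0,\e}\to\br^0\ \text{ in }L^1\big((1+|x|^2)dx\big),\qquad
\cH(\br^{0,\e})\to\cH(\br^0).
\]
Then $\sigma(\br^{0,\e})\to\sigma(\br^0)>0$ and, by \eqref{Hplus} and Lemma
\ref{continuity},
\begin{equation}\label{data}
\cF_\e(\br^{0,\e})\to\cF(\br^0).
\end{equation}
Let $\br^\e$ be the solution of \eqref{reg} with datum $\br^{0,\e}$, and let $v_i^\e$
and $V_i^\e$ be the associated fields. Constants $C_T$ may depend on $T$ and $\br^0$,
but not on $\e$.

\begin{Lem}\label{apriori}
For all small $\e>0$ and all $T>0$,
\begin{gather}
\sup_{t\in[0,T]}\big(\cH_+(\br^\e(t))+M_2(\br^\e(t))\big)
+\int_0^T\cD_\e(\br^\e)\,dt\le C_T,\label{ap1}\\
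\int_0^T\Big(\cI(\br^\e)+\sum_i\|\rho_i^\e\|_2^2\Big)dt\le C_T.\label{ap2}
\end{gather}
\end{Lem}

\begin{proof}
We drop the superscript $\e$ from the solution. On $[0,T]$, Lemma \ref{gronwall} gives
$M_2(\br(t))\le C_T$ and $\sigma(\br(t))\ge\frac12e^{-8T}\sigma(\br^0)$. By
\eqref{key}, the inequality $\cF\le\cF_\e$ and \eqref{identity},
\[
\frac\kappa4\,\sigma(\br(t))\,\cH_+(\br(t))+\int_0^t\cD_\e(\br)\,ds
\le\cF_\e(\br^{0,\e})+C_T .
\]
With \eqref{data}, this proves \eqref{ap1}.

Now fix $t\le T$ with $\cI(\br(t))<\infty$. Expand the square in $\cD_\e$, integrate
by parts, and recall that $-\Delta G_\e$ is a probability density:
\[
\cI(\br)\le\cD_\e(\br)+2\sum_i\int\rho_i\,(-\Delta v_i)\,dx
\le\cD_\e(\br)+C\sum_i\|\rho_i\|_2^2 .
\]
For $K>1$ we have $\rho_i^2\le(\rho_i-K)_+^2+2K\rho_i$. By \eqref{sobolev} and the
Cauchy-Schwarz inequality,
\[
\|\rho_i\|_2^2\le C\Big(\int_{\{\rho_i>K\}}|\nabla\rho_i|\,dx\Big)^2+2K\beta_i
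\le C\,\frac{\cH_+(\br)}{\ln K}\,\cI(\br)+2K\beta_i .
\]
In view of \eqref{ap1}, we may choose $K$, independently of $\e$ and $t$, so large that
the last two displays give $\cI(\br)\le2\cD_\e(\br)+C_T$. Integration in time yields
\eqref{ap2}.
\end{proof}

\section{Global existence and the free energy inequality}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{main}]
We let $\e\to0$ in the solutions $\br^\e$ of Section \ref{sec:apriori}.

\step{1}{Weak convergence at every time.}
From $\partial_t\rho_i^\e=\nabla\cdot(\sqrt{\rho_i^\e}\,V_i^\e)$ and \eqref{ap1} we get
\[
\Big|\int\psi\,\big(\rho_i^\e(t)-\rho_i^\e(s)\big)dx\Big|
\le C_T\|\nabla\psi\|_\infty|t-s|^{1/2},\qquad
\psi\in C_c^\infty(\rt),\quad s,t\in[0,T].
\]
By \eqref{ap1} again, for $t\le T$ the $\br^\e(t)$ stay in a fixed weakly compact
subset of $\ga$. The Arzel\`a-Ascoli theorem and a diagonal argument provide a sequence
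$\e\to0$ along which $\br^\e(t)\rightharpoonup\br(t)$ weakly in $L^1$ for every
$t\ge0$. The limit takes values in $\ga$ and is continuous in the sense of
distributions. By lower semicontinuity and Fatou's lemma,
$\cH_+(\br)+M_2(\br)\le C_T$ on $[0,T]$ and $\rho_i\in L^2((0,T)\times\rt)$.

\step{2}{Strong convergence.}
Let $\zeta_h$ be a standard mollifier supported in $B_h(0)$. By \eqref{ap2},
\[
\|\rho_i^\e-\zeta_h*\rho_i^\e\|_{L^2(0,T;L^1)}
\le h\,\|\nabla\rho_i^\e\|_{L^2(0,T;L^1)}\le C_Th .
\]
For fixed $h$ and $t$, the functions $\zeta_h*\rho_i^\e(t)$ converge pointwise to
$\zeta_h*\rho_i(t)$, which has the same mass. By Scheff\'e's lemma they converge in
$L^1$, and then in $L^2(0,T;L^1)$ by dominated convergence. Letting first $\e\to0$ and
then $h\to0$, we find $\rho_i^\e\to\rho_i$ in $L^2(0,T;L^1)$. Since
$|\sqrt a-\sqrt b|^2\le|a-b|$ and $\|g\|_{4/3}^2\le\|g\|_1\|g\|_2$, it follows from
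\eqref{ap2} that
\[
\sqrt{\rho_i^\e}\to\sqrt{\rho_i}\ \text{ in }L^2((0,T)\times\rt),\qquad
\rho_i^\e\to\rho_i\ \text{ in }L^2(0,T;L^{4/3}).
\]
Next, $|\nabla G_\e(x)|\le|x|^{-1}$ and
\[
\nabla G_\e*\rho_j^\e-\nabla G_0*\rho_j
=\nabla G_\e*(\rho_j^\e-\rho_j)+(\nabla G_\e-\nabla G_0)*\rho_j .
\]
Both terms tend to zero in $L^2(0,T;L^4)$, by \eqref{sobolev} and, for the second,
dominated convergence. So $\nabla v_i^\e\to\nabla v_i$ in $L^2(0,T;L^4)$, where $v_i$
is given by \eqref{kss}.

\step{3}{Passing to the limit.}
The fields $\nabla\sqrt{\rho_i^\e}$ and $V_i^\e$ are bounded in $L^2((0,T)\times\rt)$ by
Lemma \ref{apriori}, and Step 2 identifies their limits as distributions. Hence
\[
\nabla\sqrt{\rho_i^\e}\rightharpoonup\nabla\sqrt{\rho_i},\qquad
V_i^\e\rightharpoonup V_i=2\nabla\sqrt{\rho_i}-\sqrt{\rho_i}\,\nabla v_i
\qquad\text{weakly in }L^2((0,T)\times\rt).
\]
The first limit gives $\int_0^T\cI(\br)\,dt<\infty$, which completes the proof of (a).
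The second shows that the flux $\sqrt{\rho_i^\e}\,V_i^\e$ converges weakly in $L^1$ to
$\sqrt{\rho_i}\,V_i=\nabla\rho_i-\rho_i\nabla v_i$. So \eqref{weakform} holds.
Finally, by Lemma \ref{continuity}, the weak lower semicontinuity of $\cH$ and of the
$L^2$ norm, \eqref{identity} and \eqref{data}, we have for every $T>0$
\[
\cF(\br(T))+\int_0^T\cD(\br)\,dt
\le\liminf_{\e\to0}\Big(\cF_\e(\br^\e(T))+\int_0^T\cD_\e(\br^\e)\,dt\Big)=\cF(\br^0).
\]
This is (b), and $\br$ meets all the requirements of Definition \ref{weak}.
\end{proof}

\section{Concentration as $t\to\infty$}\label{sec:concentration}

We first show that a density with bounded entropy and second moment cannot be almost
stationary.

\begin{Lem}\label{gap}
For every $L>0$ there is $d_L>0$ such that $\cD(\br)\ge d_L$ for all $\br\in\ga$ with
$\cH_+(\br)+M_2(\br)\le L$ and $\cI(\br)<\infty$.
\end{Lem}

\begin{proof}
Since $\sum_i\beta_i\big(8\pi-\sum_ja_{ij}\beta_j\big)=\Lambda_I(\bb)=0$, we can fix an
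index $i$ with $\sum_ja_{ij}\beta_j\le8\pi$. Let $\br$ be as in the statement. We bound
$v_i$ from above by \eqref{logpot} with $h=1$, and from below by
$\ln|x-y|\le\ln(1+|x|)+|y|$. This gives
\begin{equation}\label{potential}
C_L^{-1}(1+|x|)^{-4}\le e^{v_i(x)}\le C_L,\qquad x\in\rt .
\end{equation}
As $\sqrt{\rho_j}\in H^1\subset L^6$, each $\rho_j$ lies in $L^1\cap L^3$, so
$\nabla v_i$ is bounded. Hence $w:=\sqrt{\rho_i}\,e^{-v_i/2}$ belongs to $H^1_{loc}$,
and $2\nabla w=e^{-v_i/2}V_i$. By \eqref{potential},
\begin{equation}\label{w}
\int\frac{|\nabla w|^2}{(1+|x|)^4}\,dx\le C_L\cD(\br),\qquad
C_L^{-1}\rho_i\le w^2\le C_L(1+|x|)^4\rho_i .
\end{equation}

Suppose that $\cD(\br^k)\to0$ along a sequence of such densities. By \eqref{w}, the
corresponding functions $w_k$ are bounded in $L^2_{loc}$, and $\nabla w_k\to0$ in
$L^2_{loc}$. By Rellich's theorem, a subsequence converges in $L^2_{loc}$ to a constant
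$w_\infty$. At least half of the mass of $\rho_i^k$ lies in
$\{|x|^2\le2L/\beta_i\}$, so the lower bound on $w_k^2$ shows that $w_\infty\ne0$. The
upper bound on $w_k^2$ and Fatou's lemma give
\[
w_\infty^2\int_{\rt}\frac{|x|^2}{(1+|x|)^4}\,dx
\le C_L\sup_kM_2(\br^k)<\infty .
\]
This is impossible, since the integral diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{gronwall}, $M_2(\br(t))=M_2(\br^0)$ and the center of mass stays at $x_0$.

\step{1}{The spread tends to zero.}
Otherwise there are $\delta>0$ and times $t_k$, $k\ge0$, with $t_{k+1}\ge t_k+1$ and
$\sigma(\br(t_k))\ge\delta$. By \eqref{decay}, $\sigma(\br(t))\ge e^{-8}\delta$ on all
the intervals $[t_k,t_k+1]$. Since $\cF(\br(t))\le\cF(\br^0)$, Theorem \ref{entropy}
bounds $\cH_+(\br(t))$ uniformly on their union. By Lemma \ref{gap} and property (a),
there is $d>0$ such that $\cD(\br(t))\ge d$ almost everywhere on this union. Then
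\eqref{key} and property (b) give
\[
-M_2(\br^0)-\frac C\delta\le\cF(\br(t_k))\le\cF(\br^0)-kd\qquad\text{for all }k,
\]
a contradiction.

\step{2}{Concluding the proof.}
Let $\bar\rho=\sum_i\rho_i(t)$. By the triangle inequality and \eqref{weight},
\[
\iint\min\{|x-y|^2,1\}\,\bar\rho(x)\bar\rho(y)\,dxdy\le8m\,\sigma(\br(t)).
\]
We have $m(x-x_0)=\int(x-y)\bar\rho(y)\,dy$ and $r\le(1+r)\min\{r,1\}$ for $r\ge0$. So the
Cauchy-Schwarz inequality gives
\[
m\int|x-x_0|\,\bar\rho\,dx\le\iint|x-y|\,\bar\rho(x)\bar\rho(y)\,dxdy
\le C\big(1+M_2(\br^0)\big)^{1/2}\sigma(\br(t))^{1/2},
\]
which tends to zero by Step 1.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{continuity}]
Fix $i,j$ and $h\in(0,\frac12)$, and assume, as we may, that $\e_k\le\frac12$. We split
the integral of $g_k:=\frac12\ln(|x-y|^2+\e_k^2)$ against $\rho_i^k(x)\rho_j^k(y)$ into
three regions.

Where $|x-y|>1/h$, we have $0\le g_k\le h|x-y|^2$. This region contributes at most
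$ChM_2(\br^k)$.

Where $|x-y|<h$, we have $|g_k|\le\ln\frac1{|x-y|}$. By \eqref{logpot} and Fubini's
theorem, this region contributes in absolute value at most
\[
\cH_+(\br^k)\sup_{y\in\rt}\int_{B_h(y)}\rho_i^k\,dx+2\pi h\beta_i .
\]
The $\rho_i^k$ are equi-integrable, so both contributions tend to zero with $h$,
uniformly in $k$. The same bounds hold for $\br$ and the kernel $\ln|x-y|$.

Where $h\le|x-y|\le1/h$, the functions $g_k$ converge uniformly to the bounded
continuous function $\ln|x-y|$. The product measures $\rho_i^k\otimes\rho_j^k$ converge
narrowly to $\rho_i\otimes\rho_j$, which does not charge the boundary of this region.
So this part of the integral converges. Letting $h\to0$ finishes the proof.
\end{proof}

\end{document}
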